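\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}_\mu}
\newcommand{\cS}{\mathcal{S}_a}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Normalized solutions by removing a neck]{Normalized solutions for
Sobolev critical Schr\"odinger equations: a short proof by removing a neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and nonexistence theorem of Wei and Wu for
\[
-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in }\R^N,
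\qquad \|u\|_2=a,
\]
where $N\ge3$, $\mu>0$ and $2<q<2^*$. One argument yields both the second
solution for $q<2+\frac4N$ and the ground state for $q>2+\frac4N$. If a radially
decreasing sequence concentrates and has a nonzero weak limit, then deleting an
annulus and dilating the inner ball to fill the gap improves its
Gagliardo--Nirenberg and Sobolev quotients simultaneously. This replaces the
interaction estimate between a ground state and a bubble, and the compactness
analysis built on it.

\vspace{2mm}\noindent{\bf Keywords:} Normalized solution; Critical exponent;
Mixed nonlinearities; Emden--Fowler variables.

\vspace{2mm}\noindent{\bf AMS} Subject Classification: 35B33; 35J20; 35Q55.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in }\R^N,\\
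&u\in H^1(\R^N),\quad \|u\|_2=a,
\end{aligned}\right.
\end{equation}
in which $N\ge3$, $a,\mu>0$ and $2<q<2^*=\frac{2N}{N-2}$ are given and
$\lambda\in\R$ is unknown. Its solutions describe standing waves of prescribed
mass for a Schr\"odinger equation with two focusing powers. They are the
critical points of
\[
\cE(u)=\frac12\|\nabla u\|_2^2-\frac\mu q\|u\|_q^q-\frac1{2^*}\|u\|_{2^*}^{2^*}
\quad\text{on}\quad \cS=\{u\in H^1(\R^N)\mid\|u\|_2=a\}.
\]

As $\cE$ has no lower bound on $\cS$, one works with the fibering maps
$\Psi_u(t)=\cE(t^{N/2}u(t\,\cdot))$ and the Pohozaev manifold
(cf. \cite{J97,BS17,S20}):
\begin{gather*}
\cP_{a,\mu}=\{u\in\cS\mid\Psi_u'(1)=0\},\qquad
\cP_\pm^{a,\mu}=\{u\in\cP_{a,\mu}\mid\pm\Psi_u''(1)>0\},\\
m^\pm_{a,\mu}=\inf_{\cP^{a,\mu}_\pm}\cE .
\end{gather*}
With $\gamma_q=\frac{N(q-2)}{2q}\in(0,1)$, the condition $\Psi_u'(1)=0$ reads
$\|\nabla u\|_2^2=\mu\gamma_q\|u\|_q^q+\|u\|_{2^*}^{2^*}$. We adopt the
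terminology of \cite{WW22}.

\begin{definition}
A ground state is a solution $u$ of \eqref{eq} with
$\cE(u)=\inf_{\cP_{a,\mu}}\cE$.
\end{definition}

Let $S$ and $C_{N,q}$ be the best constants in
$S\|u\|_{2^*}^2\le\|\nabla u\|_2^2$ and
$\|u\|_q\le C_{N,q}\|u\|_2^{1-\gamma_q}\|\nabla u\|_2^{\gamma_q}$.
Soave \cite{S20} found a ground state whenever $\mu a^{q-q\gamma_q}$ is less than
an explicit constant $\alpha_{N,q}$. For $q=2+\frac4N$ this constant is
$\alpha_{N,q}=q/(2C_{N,q}^q)$. For $q<2+\frac4N$ the ground state lies in
$\cP_+^{a,\mu}$, and $\alpha_{N,q}$ is defined as the smaller of two numbers
(see also \cite[Theorem~1.1]{LW24}). We need only the first of them:
\begin{equation}\label{alpha}
\begin{aligned}
\alpha_{N,q}&\le\frac{q(2^*-2)}{2C_{N,q}^q(2^*-q\gamma_q)}
\bigg(\frac{2^*S^{2^*/2}(2-q\gamma_q)}{2(2^*-q\gamma_q)}\bigg)^{\frac{2-q\gamma_q}{2^*-2}}\\
&=\frac q{C_{N,q}^q}\,\max_{t>0}
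\bigg(\frac{t^{2-q\gamma_q}}2-\frac{t^{2^*-q\gamma_q}}{2^*S^{2^*/2}}\bigg).
\end{aligned}
\end{equation}
Two questions were left open in \cite{S20}.
\begin{enumerate}
\item[$(Q_1)$] {\bf Is there a second solution when $q<2+\frac4N$?}
\item[$(Q_2)$] {\bf Do ground states persist when $\mu a^{q-q\gamma_q}$ is large?}
\end{enumerate}
Our purpose is to give a simpler proof of the following theorem of Wei and Wu
\cite[Theorem~1.1]{WW22}, which answers $(Q_1)$, and answers $(Q_2)$ for
$q\ge2+\frac4N$.

\begin{theorem}\label{main}
Let $N\ge3$, $2<q<2^*$ and $a,\mu>0$.
\begin{enumerate}
\item[$(1)$] Suppose $q<2+\frac4N$ and $\mu a^{q-q\gamma_q}<\alpha_{N,q}$. Then
$m^-_{a,\mu}$ has a positive, radial, strictly decreasing minimizer. It is a
second solution of \eqref{eq}, with $\lambda<0$.
\item[$(2)$] Suppose $q=2+\frac4N$ and $\mu a^{q-q\gamma_q}\ge\alpha_{N,q}$. Then
$m^-_{a,\mu}=0$, this infimum has no minimizer, and \eqref{eq} has no ground state.
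\item[$(3)$] Suppose $q>2+\frac4N$. Then, for every $\mu>0$, $m^-_{a,\mu}$ has a
positive, radial, strictly decreasing minimizer. It is a ground state of
\eqref{eq}, with $\lambda<0$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item[$(a)$] Part $(1)$ is stated in \cite{WW22} for $N=3$, the case $N\ge4$ being
due to Jeanjean and Le \cite{JL22}. For $(3)$ see also \cite{L21a}. The separate
theorems of \cite{WW22} on asymptotics in $\mu$ are not treated here.
\item[$(b)$] The proofs of $(1)$ in \cite{JL22,WW22} start from the ground state
and add a truncated Aubin--Talenti bubble to it (in \cite{WW22}, in the manner of
Tarantello \cite{T92}). They restore the mass and estimate the interaction to get
$m^-_{a,\mu}<m^+_{a,\mu}+\frac1NS^{N/2}$, and then prove compactness below this
level. Part $(3)$ is handled separately. Chen and Tang \cite{CT24} simplified the
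construction of Palais--Smale sequences and treated all dimensions together, but
kept this threshold. Liu and Wu \cite{LW24} enlarged the range of $\mu$ in $(1)$
by approximating with subcritical problems.
\item[$(c)$] Our proof treats $(1)$ and $(3)$ together. It uses no previously
constructed solution, no interaction estimate, no monotonicity of
$m^\pm_{a,\mu}$ in $a$ or $\mu$, no Palais--Smale sequence and no Brezis--Lieb
splitting. The bubble appears only in the few lines of Lemma~\ref{bubble}. Apart
from elementary analysis, we rely on three classical facts:
\begin{itemize}
\item $U(z)=(1+|z|^2)^{-(N-2)/2}$ gives equality in the Sobolev inequality
\cite{A76,T76};
\item replacing $u$ by the Schwarz rearrangement of $|u|$ preserves Lebesgue norms
and does not increase $\|\nabla u\|_2$ \cite{LL01};
\item the radial functions in $H^1(\R^N)$ embed compactly into $L^q(\R^N)$
\cite{S77}.
\end{itemize}
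\end{enumerate}
\end{remark}

All the compactness we need is contained in a statement that involves neither
$a$ nor $\mu$. For $u\in H^1(\R^N)\setminus\{0\}$ consider the
Gagliardo--Nirenberg and Sobolev quotients
\[
X(u)=\frac{\|u\|_q^q}{\|u\|_2^{q-q\gamma_q}\|\nabla u\|_2^{q\gamma_q}},\qquad
Y(u)=\frac{\|u\|_{2^*}^{2^*}}{\|\nabla u\|_2^{2^*}}.
\]
Both are invariant under the rescalings $u\mapsto cu(s\,\cdot)$, $c,s>0$. The
H\"older and Sobolev inequalities give
\begin{equation}\label{holder}
X(u)^{2^*/(q\gamma_q)}\le Y(u)\le Y_*:=S^{-2^*/2},
\end{equation}
so the closure $K\subset\R^2$ of the range of $(X,Y)$ is compact.

\begin{theorem}\label{dom}
Let $N\ge3$ and $2<q<2^*$. For each $(x_0,y_0)\in K$ with $x_0>0$ there is a
nonnegative, radial, nonincreasing $u\in H^1(\R^N)\setminus\{0\}$ such that
$X(u)\ge x_0$ and $Y(u)\ge y_0$.
\end{theorem}

On $\cP_-^{a,\mu}$ the energy is a function of $X$ and $Y$ alone, and it decreases
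in each of them. This is why Theorem~\ref{dom} produces minimizers.

\begin{remark}
Several ingredients are borrowed. The use of scale invariant quotients goes back
to Weinstein \cite{W83}, and the reduction along fibers to \cite{J97,BS17,S20}.
The Emden--Fowler change of variables is classical (cf. \cite{CW01}), and deleting
the part of a function between two equal values is a familiar device in
one-dimensional variational problems. Lemma~\ref{bubble} is a version of the test
of Brezis and Nirenberg \cite{BN83}. Our proof of part $(2)$ is essentially that
of Li \cite[Lemma~3.2]{L21b}. To our knowledge, what is new is
Theorem~\ref{dom}, its proof through Lemma~\ref{neck}, and its application to
\eqref{eq}.
\end{remark}

\noindent{\bf Notations.} We put
\[
k=\frac{N-2}2,\qquad p=q\gamma_q\in(0,2^*),\qquad \beta=q-p=N-kq\in(0,2).
\]
Note that $p-2$ has the sign of $q-2-\frac4N$. Points of $\R^N$ are denoted by
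$z$, $B_\rho=\{|z|<\rho\}$, and $\omega$ is the area of the unit sphere. Radial
functions are also regarded as functions of $r=|z|$. We write $f\lesssim g$ if
$f\le Cg$ for a constant $C>0$.

\section{Compactness for the two quotients}

For radial $u\in H^1(\R^N)$, the Emden--Fowler transform $v(t)=e^{kt}u(e^t)$
belongs to $H^1(\R)$, and
\begin{equation}\label{EF}
\begin{gathered}
\|\nabla u\|_2^2=\omega\int_\R(v'-kv)^2\,dt=\omega\int_\R(v'^2+k^2v^2)\,dt,\\
\|u\|_{2^*}^{2^*}=\omega\int_\R|v|^{2^*}dt,\qquad
\|u\|_q^q=\omega\int_\R e^{\beta t}|v|^q\,dt.
\end{gathered}
\end{equation}
This is a change of variables for $u\in C_c^\infty$, and follows by density in
general. Concentration of $u$ at the origin appears as a bump of $v$ escaping to
$-\infty$. Between this bump and the rest of $v$ lies a neck on which $v$ is small.
The neck contributes quadratically to the Dirichlet integral but only to higher
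order to the other two integrals, so it pays to delete it.

\begin{lemma}\label{neck}
Let $u_n$ be nonnegative, radial and nonincreasing, with
$\|u_n\|_2=\|\nabla u_n\|_2=1$ and $u_n\rightharpoonup u\ne0$ weakly in
$H^1(\R^N)$. Suppose that $u_n\not\to u$ in $L^{2^*}(\R^N)$. Then there are
$\delta>0$ and, for infinitely many $n$, functions
$w_n\in H^1(\R^N)\setminus\{0\}$ with
\[
X(w_n)\ge(1+\delta)X(u_n),\qquad Y(w_n)\ge(1+\delta)Y(u_n).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: finding the neck.}
The transforms $v_n$ of $u_n$ converge to the transform $v$ of $u$ weakly in
$H^1(\R)$, hence locally uniformly, and $v(\pm\infty)=0$. The convergence is not
uniform on $\R$, because \eqref{EF} gives
$\|u_n-u\|_{2^*}^{2^*}\lesssim\|v_n-v\|_\infty^{2^*-2}$. It is uniform on
$[0,\infty)$, because $u_n(r)^2|B_r|\le1$ gives $v_n(t)\lesssim e^{-t}$. Fix $t_*$
with $v(t_*)>0$. Along a subsequence, there are then $\eta>0$ and
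$t_n\to-\infty$ such that
\[
v_n(t_n)\ge\eta,\qquad v_n(t_*)\ge\eta .
\]

Let $0<\ell<\eta$. Choose $s<t_*$ with $v<\ell/2$ on $[s-1,s]$, and take any $n$
so large that $t_n<s-1$ and $v_n<\ell/2$ on $[s-1,s]$. From now on, implicit
constants are independent of $\ell$ and $n$, and $o(1)$ tends to $0$ as
$\ell\to0$, uniformly in such $n$.

Let $(\sigma,\tau)$ be the component of $\{v_n<\ell\}$ containing $[s-1,s]$. It
lies in $(t_n,t_*)$, and
\[
v_n(\sigma)=v_n(\tau)=\ell,\qquad L:=\tau-\sigma\ge1 .
\]
Its contribution to the Dirichlet integral is
\begin{equation}\label{gain}
d:=\omega\int_\sigma^\tau(v_n'^2+k^2v_n^2)\,dt
\ge\omega k\int_s^\tau(v_n^2)'\,dt\ge\frac34\omega k\ell^2,
\end{equation}
whereas
\begin{equation}\label{loss}
\omega\int_\sigma^\tau(v_n^{2^*}+e^{\beta t}v_n^q)\,dt
\lesssim(\ell^{2^*-2}+\ell^{q-2})\,d=o(1)\,d .
\end{equation}
Put $\rho=e^\tau$. Since $u_n$ is nonincreasing,
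$\ell=\rho^ku_n(\rho)\ge\rho^ku_n(e^{t_*})\ge\rho^ke^{-kt_*}\eta$. As
$N/k=2^*>2$, \eqref{gain} gives
\begin{equation}\label{ball}
|B_\rho|\lesssim\ell^{2^*}=o(1)\,d .
\end{equation}

\emph{Step 2: deleting it.}
Define
\[
w_n(z)=\begin{cases}e^{-kL}u_n(e^{-L}z),&|z|\le\rho,\\ u_n(z),&|z|>\rho,\end{cases}
\qquad b=\int_{B_\rho}w_n^q .
\]
The transform of $w_n$ is $v_n(t-L)$ for $t\le\tau$ and $v_n(t)$ for $t>\tau$. The
two pieces agree at $\tau$, so $w_n\in H^1(\R^N)\setminus\{0\}$. The shift by $L$
leaves the unweighted integrals in \eqref{EF} unchanged, and it raises the weighted
integral of the left piece from $e^{-\beta L}b$ to $b$. Hence, by \eqref{loss},
\begin{gather*}
\|\nabla w_n\|_2^2=1-d,\qquad \|w_n\|_{2^*}^{2^*}=Y(u_n)-o(1)\,d,\\
\|w_n\|_q^q\ge X(u_n)+(1-e^{-\beta})\,b-o(1)\,d .
\end{gather*}
In particular $d<1$. H\"older's inequality and \eqref{ball} give
$b\lesssim|B_\rho|^{1-q/2^*}=o(1)$ and
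\[
\|w_n\|_2^2\le1+|B_\rho|^{1-2/q}\,b^{2/q}\le1+o(1)(d+b).
\]
The numbers $X(u_n)=\|u_n\|_q^q$ and $Y(u_n)=\|u_n\|_{2^*}^{2^*}$ are bounded, and
they are bounded away from $0$ since $u\ne0$. Taking logarithms and using
$-\log(1-d)\ge d$, we obtain
\begin{align*}
\log\frac{X(w_n)}{X(u_n)}&\ge\Big(\frac p2-o(1)\Big)d
+\Big(\frac{1-e^{-\beta}}{X(u_n)}-o(1)\Big)b,\\
\log\frac{Y(w_n)}{Y(u_n)}&\ge\Big(\frac{2^*}2-o(1)\Big)d .
\end{align*}
Fix $\ell$ so small that both right-hand sides are at least $pd/4$. By
\eqref{gain}, the lemma holds with $\delta=\frac3{16}p\omega k\ell^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{dom}]
Say that $(x,y)$ dominates $(x_0,y_0)$ if $x\ge x_0$ and $y\ge y_0$. Among the
points of $K$ that dominate $(x_0,y_0)$, pick one with the largest $x+y$.
Replacing $(x_0,y_0)$ by it, we may assume that no other point of $K$ dominates
$(x_0,y_0)$.

Take $u_n$ with $(X(u_n),Y(u_n))\to(x_0,y_0)$. Rearrangement decreases neither $X$
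nor $Y$, so by maximality it does not change this limit. After rescaling and
passing to a subsequence, we may therefore assume that the $u_n$ are nonnegative,
radial and nonincreasing, that $\|u_n\|_2=\|\nabla u_n\|_2=1$, and that
$u_n\rightharpoonup u$ in $H^1(\R^N)$. The compact embedding gives
$\|u\|_q^q=x_0>0$.

If $u_n\not\to u$ in $L^{2^*}$, then Lemma~\ref{neck} applies, and any limit point
of $(X(w_n),Y(w_n))$ contradicts the maximality of $(x_0,y_0)$. Thus
$\|u\|_{2^*}^{2^*}=y_0$. Since $\|u\|_2\le1$ and $\|\nabla u\|_2\le1$, we conclude
that $X(u)\ge x_0$ and $Y(u)\ge y_0$.
\end{proof}

\section{Existence and nonexistence of minimizers}

We first express $m^-_{a,\mu}$ through $X$ and $Y$. For $x\ge0$ and $y>0$ let
\[
\psi_{x,y}(t)=\frac{t^2}2-\kappa xt^p-\frac y{2^*}t^{2^*},\qquad
\kappa=\frac{\mu a^\beta}q .
\]
Given $u\ne0$ and $t>0$, let $u^t$ be the rescaling of $u$ with $\|u^t\|_2=a$ and
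$\|\nabla u^t\|_2=t$. Every element of $\cS$ has this form. With
$\psi=\psi_{X(u),Y(u)}$ we have $\Psi_{u^t}(s)=\psi(st)$, so
\begin{equation}\label{fiber}
\cE(u^t)=\psi(t),\qquad
u^t\in\cP_-^{a,\mu}\iff\psi'(t)=0>\psi''(t).
\end{equation}

Let $\Omega$ be the set of $(x,y)\in[0,\infty)\times(0,\infty)$ for which
\[
g_{x,y}(t):=\psi_{x,y}'(t)/t=1-\kappa pxt^{p-2}-yt^{2^*-2}
\]
is positive for some $t>0$. This set is relatively open, contains
$\{0\}\times(0,\infty)$, and is preserved when either coordinate is decreased.
The function $g_{x,y}$ is concave in $\log t$ and tends to $-\infty$ as
$t\to\infty$. So for $(x,y)\in\Omega$ it has exactly one zero $T=T(x,y)$ at which
its derivative is negative. By the implicit function theorem, $T$ and
$\Phi(x,y):=\psi_{x,y}(T)$ are $C^1$ on $\Omega$, up to $x=0$, and
\begin{equation}\label{mono}
\partial_x\Phi=-\kappa T^p<0,\qquad\partial_y\Phi=-T^{2^*}/2^*<0 .
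\end{equation}
Existence will follow from the single hypothesis
\begin{equation}\label{H}
(X(u),Y(u))\in\Omega\quad\text{for all }u\in H^1(\R^N)\setminus\{0\},\tag{H}
\end{equation}
under which \eqref{fiber} gives
\begin{equation}\label{level}
m^-_{a,\mu}=\inf_{u\ne0}\Phi(X(u),Y(u)).
\end{equation}
The next estimate keeps minimizing sequences away from $x=0$.

\begin{lemma}\label{bubble}
If \eqref{H} holds, then $m^-_{a,\mu}<\Phi(0,Y_*)$.
\end{lemma}

\begin{proof}
Let $U=(1+r^2)^{-k}$ and $W=(U-\ve)_+$, with $\ve>0$ small. We have
$\|\nabla W\|_2\le\|\nabla U\|_2$ and $W^{2^*}\ge U^{2^*}-2^*\ve U^{2^*-1}$, where
$U^{2^*-1}\in L^1(\R^N)$. Hence $Y(W)\ge Y_*-C\ve$. Since $N\ge3$, we also have
$U\le1/r$ and $r^{N-1}U^2\le1$. Thus $W$ vanishes for $r\ge1/\ve$ and
$\|W\|_2^2\le\omega/\ve$. As $\|W\|_q$ is bounded away from $0$, we get
$X(W)\ge c\ve^{\beta/2}$ with $c>0$. Now \eqref{mono} and $\beta<2$ give
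\[
m^-_{a,\mu}\le\Phi(c\ve^{\beta/2},Y_*-C\ve)
=\Phi(0,Y_*)+c\,\partial_x\Phi(0,Y_*)\,\ve^{\beta/2}+o(\ve^{\beta/2}),
\]
which is less than $\Phi(0,Y_*)$ for small $\ve$.
\end{proof}

\begin{proposition}\label{exist}
If \eqref{H} holds, then $m^-_{a,\mu}$ has a positive, radial, strictly decreasing
minimizer, which solves \eqref{eq} with $\lambda<0$.
\end{proposition}

\begin{proof}
Choose $(x_n,y_n)$ in the range of $(X,Y)$ with $\Phi(x_n,y_n)\to m^-_{a,\mu}$ and
$(x_n,y_n)\to(x_0,y_0)\in K$. If $x_0=0$, then $(x_n,Y_*)\in\Omega$ for large $n$
and $\Phi(x_n,y_n)\ge\Phi(x_n,Y_*)\to\Phi(0,Y_*)$, contrary to
Lemma~\ref{bubble}. So $x_0>0$, and $y_0>0$ by \eqref{holder}. Let $u$ be given by
Theorem~\ref{dom}. Since $(X(u),Y(u))\in\Omega$, we have $(x_0,y_0)\in\Omega$ and
\[
\Phi(X(u),Y(u))\le\Phi(x_0,y_0)=m^-_{a,\mu}.
\]
After rescaling, $u\in\cP_-^{a,\mu}$ and $\cE(u)=m^-_{a,\mu}$.

For $\varphi\in\cS$ put
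$\theta(\varphi)=T(X(\varphi),Y(\varphi))/\|\nabla\varphi\|_2$. This is a $C^1$
function with $\theta(u)=1$. By \eqref{level}, $u$ minimizes
$\varphi\mapsto\Psi_\varphi(\theta(\varphi))=\Phi(X(\varphi),Y(\varphi))$ on
$\cS$. Because $\Psi_u'(1)=0$, this map has the same differential at $u$ as
$\varphi\mapsto\Psi_\varphi(1)=\cE(\varphi)$. Hence $u$ solves \eqref{eq} for some
$\lambda$. Testing the equation with $u$ and using $u\in\cP_{a,\mu}$, we find
$\lambda a^2=-\mu(1-\gamma_q)\|u\|_q^q<0$.

Finally, on $(0,\infty)$ the function $u$ is a $C^2$ solution of
$u''+\frac{N-1}ru'+f(u)=0$, where $f$, the right-hand side of \eqref{eq}, is
locally Lipschitz. Suppose $u'(r_0)=0$ for some $r_0>0$. Then $u''(r_0)=0$ because
$u'\le0$, so $f(u(r_0))=0$. By uniqueness for the initial value problem $u$ is
constant, which is impossible in $\cS$. Thus $u'<0$, and $u\ge0$ forces $u>0$.
\end{proof}

In the $L^2$-critical case $\Phi$ is explicit, and nonexistence can be read off
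from it.

\begin{proposition}\label{nonexist}
If $q=2+\frac4N$ and $\mu a^\beta\ge\alpha_{N,q}$, then
$\cP_{a,\mu}=\cP_-^{a,\mu}$, and $m^-_{a,\mu}=0$ is not attained.
\end{proposition}

\begin{proof}
Here $p=2$, so $g_{x,y}'<0$ and $\cP_{a,\mu}=\cP_-^{a,\mu}$. Moreover, $g_{x,y}$
has a zero exactly when $2\kappa x<1$, and then
\[
\Phi(x,y)=\frac1N(1-2\kappa x)^{N/2}y^{-k}>0 .
\]
Thus $\cE>0$ on $\cP_{a,\mu}$. As $H^1(\R^N)\setminus\{0\}$ is connected, the range
of $X$ is an interval. Its supremum is $C_{N,q}^q$, which is at least
$1/(2\kappa)$ by hypothesis. Its infimum is $0$, as one sees from
$(2+\sin jz_1)\varphi(z)$ with $0\ne\varphi\in C_c^\infty$ and $j\to\infty$. So
there are $u_n$ with $2\kappa X(u_n)<1$ and $2\kappa X(u_n)\to1$. By
\eqref{holder}, $Y(u_n)$ stays away from $0$, and hence
$\Phi(X(u_n),Y(u_n))\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
$(1)$ Put $X_*=C_{N,q}^q$. By \eqref{alpha}, the hypothesis implies that
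$\psi_{X_*,Y_*}(t)>0$ for some $t>0$. As $\psi_{X_*,Y_*}(0)=0$, we get
$(X_*,Y_*)\in\Omega$. Since $X\le X_*$ and $Y\le Y_*$, \eqref{H} holds and
Proposition~\ref{exist} applies. The solution lies in $\cP_-^{a,\mu}$, so it
differs from the ground state in $\cP_+^{a,\mu}$ (which is also recovered in
Remark~\ref{last}$(a)$).

$(2)$ This follows from Proposition~\ref{nonexist}.

$(3)$ Here $p>2$, so $g_{x,y}(0^+)=1$ and $g_{x,y}'<0$. Hence \eqref{H} holds and
$\cP_{a,\mu}=\cP_-^{a,\mu}$ for every $\mu>0$. The solution given by
Proposition~\ref{exist} is therefore a ground state.
\end{proof}

\begin{remark}\label{last}
Let $q<2+\frac4N$.
\begin{enumerate}
\item[$(a)$] The same argument gives Soave's ground state. For $(x,y)\in\Omega$
with $x>0$, the function $g_{x,y}$ has exactly one other zero $T_+<T$, and its
derivative there is positive. The value $\Phi_+=\psi_{x,y}(T_+)$ is less than
$\min\{0,\Phi\}$ and satisfies \eqref{mono} with $T_+$ in place of $T$. Under
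\eqref{H} we thus have $\inf_{\cP_{a,\mu}}\cE=m^+_{a,\mu}<0$. As $x\to0$, both
$T_+(x,Y_*)$ and $\Phi_+(x,Y_*)$ tend to $0$. This excludes $x_0=0$, and the rest
of the proof of Proposition~\ref{exist} applies to $\Phi_+$ unchanged.
\item[$(b)$] Hypothesis \eqref{H} holds for all $\mu$ strictly below the extremal
value $\mu_a^*$ of Liu and Wu (see \cite[Proposition~2.1]{LW24}), so both solutions
are obtained in that larger range. The variational problem defining $\mu_a^*$
amounts to maximizing $XY^{(2-p)/(2^*-2)}$. Its attainment is reported in
\cite{LW24} only for $N\ge7$. Applying Theorem~\ref{dom} to a maximum point of
$xy^{(2-p)/(2^*-2)}$ on $K$ gives attainment for all $N\ge3$.
\end{enumerate}
\end{remark}

\end{document}
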